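\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\rh}{\rho}
\newcommand{\si}{\sigma}
\newcommand{\vh}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fW}{\mathfrak{W}}
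\newcommand{\p}{\partial}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the extension of Whitney ultrajets for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of weights for which Whitney's extension theorem holds with prescribed loss of regularity. The result covers weight functions, weight sequences, and weight matrices, of Roumieu and of Beurling type. It needs neither concavity nor moderate growth, and the condition is the same for every non-empty compact set. We also prove that a jet extends to a given class if and only if its restrictions to pairs of points extend with uniform bounds.
\end{abstract}

\maketitle

\section{Introduction}

By Whitney's theorem \cite{Whitney34}, a jet on a closed set $E\subseteq\R^n$ which is compatible with Taylor's formula is the jet $j^\infty_Ef=(\p^\al f|_E)_\al$ of a smooth function $f$ on $\R^n$. The ultradifferentiable extension problem is to find the bounds for the derivatives of $f$ that can be achieved when bounds for the jet are given. For a weight function $\om$, let $\cB^{\{\om\}}(\R^n)$ and $\cB^{(\om)}(\R^n)$ be the Braun--Meise--Taylor classes \cite{BMT90} of Roumieu and Beurling type, with estimates that are uniform on $\R^n$. Let $\cB^{\{\om\}}(E)$ and $\cB^{(\om)}(E)$ be the corresponding spaces of Whitney ultrajets; see Section~\ref{sec:spaces}. Square brackets stand for either type, the same one throughout a statement.

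Bonet, Braun, Meise, and Taylor \cite{BBMT91} and Abanin \cite{Abanin01} showed that $j^\infty_E:\cB^{[\om]}(\R^n)\to\cB^{[\om]}(E)$ is onto for all compact sets $E$, or equivalently for one non-empty compact set, precisely when $\om$ is \emph{strong}. This means that \eqref{eq:S} below holds with $\si=\om$. For all other weights some regularity is lost.

\begin{question}\label{Q}
For which weight functions $\om,\si$ and which compact sets $E$ do we have $j^\infty_E\cB^{[\om]}(\R^n)\supseteq\cB^{[\si]}(E)$?
\end{question}

For a point \cite{BMT92} and for convex sets with non-empty interior \cite{Langenbruch94} the answer is the condition
\begin{equation}\label{eq:S}
\exists C>0\ \forall t>0:\quad \int_1^\infty\frac{\om(tu)}{u^2}\,du\le C\si(t)+C.
\end{equation}
Rainer and Schindl \cite{RS1} proved that \eqref{eq:S} suffices for all compact sets in the Roumieu case, provided that $\om$ is concave, $\si(t)=o(t)$, and the weight matrix of $\si$ satisfies a regularity condition. They removed the last hypothesis in \cite{RS2}. In the Beurling case, Rainer \cite{Rainer21} obtained the inclusion for concave $\om$ under the stronger condition in which $u^2$ is replaced by $u^{1+r}$ for some $r<1$. He left open whether \eqref{eq:S} is enough. Our first result answers Question~\ref{Q} completely.

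\begin{theorem}\label{thm:functions}
Let $\om$ and $\si$ be any weight functions. For either type the following conditions are equivalent:
\begin{enumerate}
\item $j^\infty_E\cB^{[\om]}(\R^n)\supseteq\cB^{[\si]}(E)$ for every compact $E\subseteq\R^n$.
\item $j^\infty_E\cB^{[\om]}(\R^n)\supseteq\cB^{[\si]}(E)$ for some non-empty compact $E\subseteq\R^n$.
\item Condition \eqref{eq:S} holds.
\end{enumerate}
\end{theorem}

The general case cannot be reduced to the concave one by enlarging $\om$; see Example~\ref{ex}. In the Beurling case the theorem settles the question of \cite{Rainer21}, including the pair $\om(t)=t/(\log t)^2$, $\si(t)=t/\log t$ which is not covered there.

We deduce Theorem~\ref{thm:functions} from a result on classes defined by weight matrices, i.e., by increasing families of log-convex sequences. These comprise the Denjoy--Carleman classes as well. For weight sequences $M,N$ with associated functions $\om_M,\om_N$ we write $M\prec N$ if
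\begin{equation}\label{eq:prec}
\exists C\ge1\ \forall t>0:\quad \int_1^\infty\frac{\om_N(tu)}{u^2}\,du\le \om_M(Ct)+C.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\fM$ and $\fN$ be any weight matrices. For either type the following conditions are equivalent:
\begin{enumerate}
\item $j^\infty_E\cB^{[\fN]}(\R^n)\supseteq\cB^{[\fM]}(E)$ for every compact $E\subseteq\R^n$.
\item $j^\infty_E\cB^{[\fN]}(\R^n)\supseteq\cB^{[\fM]}(E)$ for some non-empty compact $E\subseteq\R^n$.
\item In the Roumieu case, $\forall M\in\fM\ \exists N\in\fN: M\prec N$.\\ In the Beurling case, $\forall N\in\fN\ \exists M\in\fM: M\prec N$.
\end{enumerate}
\end{theorem}

Thus Whitney's theorem holds whenever Borel's theorem (the case $E=\{0\}$) does. The Borel problem was solved by Petzsche \cite{Petzsche88} and by Schmets and Valdivia \cite{SV04} for sequences, and by Nenning, Rainer, and Schindl \cite{NRS1,NRS2} for matrices, under mild assumptions. Condition \eqref{eq:prec} is a variant of a condition of Langenbruch \cite{Langenbruch94} (see also \cite{NRS2}); Lemma~\ref{lem:SV} shows that it is equivalent to the one in \cite{SV04}.

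For general compact sets, the theorems of Bruna \cite{Bruna80} and of Chaumat and Chollet \cite{CC94} require that $M_k/k!$ is log-convex and that $M$ has \emph{moderate growth}, $M_{j+k}\le C^{j+k}M_jM_k$. The matrices treated in \cite{RS17} satisfy conditions which, for a single sequence, again include moderate growth. We refer to \cite{Rainer22} for a survey. Theorem~\ref{thm:main} is free of such assumptions, and its consequence for extensions that preserve the class is the following.

\begin{corollary}\label{cor:Bruna}
Let $N$ be a weight sequence, $\nu_k=N_k/N_{k-1}$, and let $E\subseteq\R^n$ be non-empty and compact. Then $j^\infty_E:\cB^{[N]}(\R^n)\to\cB^{[N]}(E)$ is onto if and only if
\begin{equation}\label{eq:gamma}
\sup_{k\ge1}\frac{\nu_k}{k}\sum_{j\ge k}\frac1{\nu_j}<\infty.
\end{equation}
\end{corollary}

This applies to $N_k=2^{k^2}$, and also to $N_k=2^{k^3}$, whose classes are not even closed under differentiation.

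When $j^\infty_E$ is not onto, one would like to know its exact image. Our last theorem reduces this problem to sets with two points.

\begin{theorem}\label{thm:two}
Let $\fN$ be any weight matrix and $F$ a jet on a closed set $E\subseteq\R^n$. Then $F\in j^\infty_E\cB^{[\fN]}(\R^n)$ if and only if there is a bounded family $(f_{a,b})_{a,b\in E}$ in $\cB^{[\fN]}(\R^n)$ such that the jet of $f_{a,b}$ agrees with $F$ at $a$ and at $b$.
\end{theorem}

This is an analogue of the finiteness principles known in finite smoothness, cf.\ \cite{Fefferman05}. For $\cB^{\{\om\}}$ it leads to an intrinsic description of the image (Corollary~\ref{cor:trace}).

The outline of our construction is classical. As in \cite{CC94,RS1}, which build on Dyn'kin \cite{Dynkin80}, we glue Taylor polynomials whose degrees increase towards $E$. For Theorem~\ref{thm:two} we glue extensions from single points, as in \cite{Bruna80,BBMT91}. There are two differences. First, the degrees are determined by the target sequence $N$, not by the class of the jet. Second, we bound cut-off functions at scale $r$ by a log-convex sequence $\La(r)$, instead of by $N$ times a loss factor. Such bounds are stable under products. Hence the loss is incurred only once, and no moderate growth is needed to absorb its powers.

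Section~\ref{sec:spaces} contains the definitions, and Section~\ref{sec:weights} the estimates for the weights. In Section~\ref{sec:partition} we construct the partition of unity and prove a gluing result. The theorems are proved in Section~\ref{sec:extension}.

\section{Ultradifferentiable functions and jets}\label{sec:spaces}

Functions and jets are real valued. The words increasing and decreasing are meant in the weak sense.

\subsection{Weight sequences and weight matrices}
A \emph{weight sequence} is a sequence $M_k=\mu_1\cdots\mu_k$, $M_0=1$, where $0<\mu_1\le\mu_2\le\cdots$ and $\mu_k\to\infty$. The quotients of $N$ are denoted by $\nu_k$. We call $N$ \emph{non-quasianalytic} if $\sum_k1/\nu_k<\infty$. The \emph{associated function} is
\[
\om_M(t):=\sup_{k\in\N}\log\frac{t^k}{M_k}=\sum_{j\ge1}\log^+\frac{t}{\mu_j}.
\]
We have $M_k=\sup_{t>0}t^ke^{-\om_M(t)}$, and for $k\ge1$ the supremum is attained at $t=\mu_k$. For sequences $b\ge0$ and $N>0$ we write $b\preceq N$ if $b_k\le C^{k+1}N_k$ for some $C$, and $b\lhd N$ if $(b_k/N_k)^{1/k}\to0$.

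A \emph{weight matrix} is a family $\fM=\{M^x\}_{x>0}$ of weight sequences with $M^x\le M^y$ for $x\le y$. A single sequence is regarded as a constant family.

\subsection{Functions and Whitney ultrajets}
For a weight sequence $M$ and $\rh>0$, let $\cB^M_\rh(\R^n)$ be the Banach space of all $f\in C^\infty(\R^n)$ with
\[
\|f\|^M_\rh:=\sup_{x\in\R^n,\ \al\in\N^n}\frac{|\p^\al f(x)|}{\rh^{|\al|}M_{|\al|}}<\infty .
\]
A \emph{jet} on a non-empty closed set $E\subseteq\R^n$ is a family $F=(F^\al)_{\al\in\N^n}$ of functions on $E$. For $a\in E$ and $q\in\N$ put
\[
P^q_aF(x):=\sum_{|\al|<q}\frac{(x-a)^\al}{\al!}F^\al(a),\qquad P^0_aF=0 .
\]
Let $[F]_q\in[0,\infty]$ be the least constant such that
\begin{equation}\label{eq:jet}
|F^\al(b)-\p^\al P^q_aF(b)|\le[F]_q\,\frac{|b-a|^{q-|\al|}}{(q-|\al|)!},\qquad a,b\in E,\ |\al|\le q.
\end{equation}
For $|\al|=q$ this says $|F^\al(b)|\le[F]_q$. The jets with $\|F\|^M_\rh:=\sup_q[F]_q/(\rh^qM_q)<\infty$ form the Banach space $\cB^M_\rh(E)$. For $X=\R^n$ or $X=E$ we set
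\[
\cB^{\{\fM\}}(X):=\bigcup_{M\in\fM,\,\rh>0}\cB^M_\rh(X),\qquad
\cB^{(\fM)}(X):=\bigcap_{M\in\fM,\,\rh>0}\cB^M_\rh(X).
\]
The second space is a Fr\'echet space. A family is called \emph{bounded} in $\cB^{\{\fM\}}(X)$, respectively in $\cB^{(\fM)}(X)$, if it is bounded in one, respectively in each, of the spaces $\cB^M_\rh(X)$. By Taylor's formula, $j^\infty_E$ maps $\cB^{[\fM]}(\R^n)$ into $\cB^{[\fM]}(E)$.

\subsection{Weight functions}
A \emph{weight function} is a continuous increasing function $\om:[0,\infty)\to[0,\infty)$ with $\om(0)=0$ such that $\om(e^s)$ is convex in $s$, and $\om(2t)=O(\om(t))$ and $\log t=o(\om(t))$ as $t\to\infty$. It is \emph{non-quasianalytic} if $\int_1^\infty\om(t)t^{-2}\,dt<\infty$. A bounded change of $\om$ affects neither the classes nor \eqref{eq:S}, so we may assume $\om|_{[0,1]}=0$. The \emph{associated weight matrix} $\fW=\{W^x\}_{x>0}$ is given by
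\[
W^x_k:=\sup_{t\ge1}t^ke^{-\om(t)/x}.
\]
The classes $\cB^{\{\om\}}(X)$ and $\cB^{(\om)}(X)$ are the union and the intersection of the spaces $\cB^{W^x}_1(X)$, $x>0$. We recall two facts from \cite[Section 5]{RS14}; see also \cite[Section 2]{NRS2}:
\begin{equation}\label{eq:W}
\cB^{[\om]}(X)=\cB^{[\fW]}(X),\qquad x\,\om_{W^x}\le\om\le2x\,\om_{W^x}+C_x .
\end{equation}
Indeed, for $\rh\ge1$ choose $H$ with $\om(\rh t)\le H\om(t)+H$. Then $\rh^kW^x_k\le e^{1/x}W^{Hx}_k$, which gives the first assertion. The second follows from $\om(t)/x-\log t\le\om_{W^x}(t)\le\om(t)/x$ for $t\ge1$. Here the lower bound is obtained by rounding down the slope of a supporting line of $\om(e^s)/x$ at $s=\log t$ to an integer.

\section{Estimates for the weights}\label{sec:weights}

\subsection{The optimal sequence}
For a weight sequence $N$ and $t>0$ let
\[
\ka_N(t):=\int_1^\infty\frac{\om_N(tu)}{u^2}\,du,\qquad K(t):=\sum_{j\ge1}\min\Big\{1,\frac t{\nu_j}\Big\},\qquad \Si(t):=\#\{j:\nu_j\le t\}.
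\]
Since $\int_1^\infty\log^+(su)\,u^{-2}\,du=\log^+s+\min\{1,s\}$, we have
\begin{equation}\label{eq:kappa}
\ka_N=\om_N+K .
\end{equation}
In particular, $\ka_N$ is finite if $N$ is non-quasianalytic, and identically $\infty$ otherwise. In the first case $K$ is concave and increases strictly from $0$ to $\infty$. Termwise differentiation gives $t\ka_N'(t)=K(t)$, and $t\om_N'(t)=\Si(t)\le K(t)$ except at the points $\nu_j$.

\begin{definition}
For a non-quasianalytic weight sequence $N$ we set
\[
N^\flat_p:=\sup_{t>0}t^pe^{-\ka_N(t)},\qquad p\in\N.
\]
\end{definition}

This is a weight sequence with $N^\flat\le N$. Sequences of this kind were used for the Borel problem in \cite{Carleson61,NRS1}. For $p\ge1$ the supremum is attained at the point $T_p$ with $K(T_p)=p$, so that
\begin{equation}\label{eq:Tp}
N^\flat_p=e^{-p}\,T_p^p\,e^{-\om_N(T_p)}.
\end{equation}
Note that replacing $N_k$ by $\rh^kN_k$ replaces $\ka_N(t)$ by $\ka_N(t/\rh)$ and $N^\flat_p$ by $\rh^pN^\flat_p$.

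\begin{lemma}\label{lem:flat}
Let $M$ and $N$ be weight sequences.
\begin{enumerate}
\item If $N$ is non-quasianalytic, $t>0$, and $p=\lfloor K(t)\rfloor$, then $N^\flat_p\le e^{-p}t^pe^{-\om_N(t)}$.
\item We have $M\prec N$ if and only if $N$ is non-quasianalytic and $M\preceq N^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $(0,t]$ we have $\Si\le K<p+1$, and therefore $\Si\le p$, because $\Si$ takes integer values. So $u^pe^{-\om_N(u)}$ is increasing on $(0,t]$. If $p\ge1$, then $T_p\le t$ and we use \eqref{eq:Tp}. If $p=0$, then $\om_N(t)=0$ and $N^\flat_0=1$.

(2) If \eqref{eq:prec} holds, then $\ka_N$ is finite and $M_p=\sup_t(Ct)^pe^{-\om_M(Ct)}\le e^CC^pN^\flat_p$. Conversely, (1) and \eqref{eq:kappa} give $\om_{N^\flat}\ge\om_N+\lfloor K\rfloor\ge\ka_N-1$. If $M_p\le C^{p+1}N^\flat_p$ for all $p$, then $\om_M(Ct)\ge\om_{N^\flat}(t)-\log C$, and $M\prec N$ follows.
\end{proof}

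Let $\tau_p:=\sum_{j\ge p}1/\nu_j$. The condition of Schmets and Valdivia \cite{SV04} can be written as $M\preceq L$, where
\[
L_p:=\min_{0\le j<p}N_j\,(p/\tau_p)^{p-j},\quad p\ge1,\qquad L_0:=1,
\]
is the sequence introduced by Schindl \cite{Schindl22}.

\begin{lemma}\label{lem:SV}
Let $N$ be a non-quasianalytic weight sequence.
\begin{enumerate}
\item $N^\flat_p\le L_p\le e^{3p}N^\flat_p$ for all $p$.
\item $N\prec N$ if and only if \eqref{eq:gamma} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p\ge1$, $U:=p/\tau_p$, and $A:=U^pe^{-\om_N(U)}=\inf_{j\ge0}N_jU^{p-j}$. Then $A\le L_p$. For $j\ge p$, the inequality $s\ge e^{-1/s}$ gives $N_jU^{p-j}\ge e^{-U\tau_p}N_{p-1}U\ge e^{-p}L_p$. Hence $L_p\le e^pA$.

We have $K(U)\le p-1+U\tau_p<2p$, so $A\le e^{2p}N^\flat_p$ by \eqref{eq:kappa}. Also $K(U)\ge p$: if $U\ge\nu_p$, the first $p$ terms of $K(U)$ equal $1$, and otherwise the terms with $j\ge p$ add up to $p$. Thus $T_p\le U$, and
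\[
\om_N(U)-\om_N(T_p)\le p\log(U/T_p)+\sum_{j>p}U/\nu_j\le p\log(U/T_p)+p .
\]
By \eqref{eq:Tp}, this means $N^\flat_p\le A$.

(2) If $N\prec N$, then $K(t)\le\om_N(Ct)-\om_N(t)+C\le\Si(Ct)\log C+C$. Since $K(Ct)\le CK(t)$, we obtain $K\le C'(\Si+1)$. Letting the argument increase to $\nu_k$ gives $\nu_k\tau_k\le K(\nu_k)\le C'k$. Conversely, let $\nu_k\tau_k\le Ck$ for all $k$. With $k=\Si(t)$ we have $K(t)=k+t\tau_{k+1}\le(1+C)k+C$. Therefore $\ka_N(t)\le\om_N(e^{1+C}t)+C$.
\end{proof}

\subsection{Two sequences attached to a scale}
In this subsection $N$ is non-quasianalytic. For $r>0$ define $\theta=\theta(r)>0$ by
\begin{equation}\label{eq:theta}
r=\frac{1+K(\theta)}{\theta}=\frac1\theta+\sum_{j\ge1}\frac1{\max\{\theta,\nu_j\}} .
\end{equation}
The right-hand side is continuous and strictly decreasing in $\theta$, with range $(0,\infty)$. So $r\mapsto\theta(r)$ is a decreasing homeomorphism of $(0,\infty)$. We put $q(r):=\lfloor K(\theta(r))\rfloor$ and
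\[
\La_k(r):=\prod_{j=1}^k\max\{\theta(r),\nu_j\},\qquad
\Om_k(r):=e^{-\om_N(\theta(r))}\La_k(r)=N_k\prod_{j>k}\min\Big\{1,\frac{\nu_j}{\theta(r)}\Big\}.
\]
The sequence $\La(r)$ will bound cut-off functions at scale $r$, and $\Om(r)$ will bound the errors which they multiply.

\begin{lemma}\label{lem:scale}
We have:
\begin{enumerate}
\item $\La_k(r)$ is decreasing and $\Om_k(r)$ is increasing in $r$. Moreover, $\Om_k(r)\le N_k$, and $\Om_k(r)\to0$ as $r\to0$.
\item $\La_j(r)\La_k(r)\le\La_{j+k}(r)$ and $\La_j(r)\Om_k(r)\le\Om_{j+k}(r)$.
\item The function $q(r)$ is decreasing and takes every value in $\N$. If $k\le q=q(r)$, then
\[
N^\flat_q\,\frac{(r/2)^{q-k}}{(q-k)!}\le e^2\,2^{k-q}\,\Om_k(r).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear from the formulas. (2) holds since $\max\{\theta,\nu_j\}$ increases with $j$. The first part of (3) holds since $K\circ\theta$ is a decreasing homeomorphism of $(0,\infty)$. By \eqref{eq:theta}, $r\theta<q+2$, and so
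\[
\frac{(r/2)^{q-k}}{(q-k)!}=(2\theta)^{k-q}\frac{(r\theta)^{q-k}}{(q-k)!}\le(2\theta)^{k-q}e^{q+2}.
\]
Multiply by $N^\flat_q\le e^{-q}\theta^qe^{-\om_N(\theta)}$, which is Lemma~\ref{lem:flat}(1), and use $\theta^k\le\La_k(r)$.
\end{proof}

The next lemma is needed only for Theorem~\ref{thm:two}. Its proof adapts an argument of Bang \cite{Bang53}.

\begin{lemma}\label{lem:Bang}
Let $\|g\|^N_1\le1$, and let all derivatives of $g$, including $g$ itself, vanish at $a$. Then $|\p^\al g(x)|\le2^{|\al|}\Om_{|\al|}(r)$ for all $\al$ whenever $|x-a|\le r/(8\sqrt n)$.
\end{lemma}

\begin{proof}
Write $\theta=\theta(r)$, $\Om_k=\Om_k(r)$, and $p:=\#\{j:\nu_j<\theta\}$. Then $\Om_k=N_k$ for $k\ge p$, so we may assume $p\ge1$. In that case \eqref{eq:theta} gives $\sum_{j\ge1}1/\max\{\theta,\nu_j\}\ge r/2$. Fix a unit vector $v$ and let
\[
h(s):=\sup_\al\frac{|\p^\al g(a+sv)|}{2^{|\al|}\Om_{|\al|}},\qquad s\ge0 .
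\]
The terms with $|\al|\ge p$ are at most $2^{-|\al|}$. So $h$ is continuous, the supremum is attained, and $h(0)=0$. Suppose $h(s)>1$ for some $s$. We show that $s>r/(8\sqrt n)$.

For $m\in\N$ let $s_m$ be the first point at which $h=2^{-m}$. Then $s>s_0>s_1>\cdots>0$, and $h\le2^{-m}$ on $[0,s_m]$. Choose $\al$ with $|\p^\al g(a+s_mv)|=2^{k-m}\Om_k$, where $k=|\al|$. Necessarily $k<p$ or $k\le m$. In both cases
\[
\Om_{k+1}/\Om_k=\max\{\theta,\nu_{k+1}\}\le\max\{\theta,\nu_{m+1}\}.
\]
By the mean value theorem,
\[
2^{k-m-1}\Om_k\le|\p^\al g(a+s_mv)|-|\p^\al g(a+s_{m+1}v)|\le\sqrt n\,(s_m-s_{m+1})\,2^{k+1-m}\Om_{k+1}.
\]
Thus $s_m-s_{m+1}\ge(4\sqrt n\max\{\theta,\nu_{m+1}\})^{-1}$. Summing over $m$ gives $s_0\ge r/(8\sqrt n)$.
\end{proof}

\subsection{A reduction lemma}
As usual (cf.\ \cite{BBMT91,CC94,Rainer21,NRS2}), the Beurling case will be reduced to the Roumieu case. Since no concavity has to be preserved, the construction is short.

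\begin{lemma}\label{lem:reduction}
Let $\fN=\{N^x\}_{x>0}$ be a weight matrix and $b=(b_p)$ a non-negative sequence.
\begin{enumerate}
\item If $b\lhd N$ for all $N\in\fN$, then there is a weight sequence $V$ such that $b_p=O(V_p)$ and $V\lhd N$ for all $N\in\fN$.
\item If all $N\in\fN$ are non-quasianalytic and satisfy $b\lhd N^\flat$, then there is a non-quasianalytic weight sequence $V$ such that $b_p=O(V^\flat_p)$ and $V\lhd N$ for all $N\in\fN$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $i\ge1$ put $U^i_k:=i^{-k}N^{1/i}_k$ and $\om_i:=\om_{U^i}$. Then $\om_i\le\om_{i+1}$. Let $\gamma_i:=\om_i$ in case (1) and $\gamma_i:=\ka_{U^i}$ in case (2). By hypothesis, for each $i$ and all large $p$, we have $b_p\le\max_t t^pe^{-\gamma_i(t)}$. So there are integers $1\le p_1<p_2<\cdots$ and numbers $t_p>0$ with
\[
b_p\le t_p^p\,e^{-\gamma_i(t_p)}\qquad\text{for }p_i\le p<p_{i+1}.
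\]
Set $c_1:=0$. For $j\ge2$ let $s_j$ be the maximum of $j$ and of the $t_p$ with $p_1\le p<p_j$, and choose $c_j\ge\om_j(s_j)$. In case (2) the integral $\int_0^\infty\om_j(u)u^{-2}\,du$ is finite. By dominated convergence we can then take $c_j$ so large that, in addition,
\[
s_j\int_0^\infty\frac{(\om_j(u)-c_j)_+}{u^2}\,du\le2^{-j}.
\]
The function $v:=\sup_{j\ge1}(\om_j-c_j)$ is finite and non-negative, and it vanishes near $0$. Define $V_k:=\sup_{t>0}t^ke^{-v(t)}$. Then $V_k\le e^{c_j}U^j_k$ for all $j$. Hence $V$ is a weight sequence with $V\lhd N$ for all $N\in\fN$. For each $i$,
\[
\om_V\le v\le\om_i+\sum_{j>i}(\om_j-c_j)_+ .
\]
Let $p_i\le p<p_{i+1}$, so that $t_p\le s_j$ for all $j>i$. In case (1) we get $v(t_p)\le\om_i(t_p)$, whence $b_p\le V_p$. In case (2) we use $\ka_V(t)=t\int_t^\infty\om_V(u)u^{-2}\,du$ and get $\ka_V(t_p)\le\gamma_i(t_p)+1$. So $V$ is non-quasianalytic and $b_p\le eV^\flat_p$.
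\end{proof}

\section{A partition of unity and a gluing result}\label{sec:partition}

In this section $N$ is a non-quasianalytic weight sequence, $E\subseteq\R^n$ is closed and non-empty, and $d(x)$ is the distance from $x$ to $E$.

\subsection{The partition of unity}
We use two classical facts. The first is \cite[Theorem 1.3.5]{Hormander}: if $a_1\ge a_2\ge\cdots>0$ is summable, then there is a smooth function $u\ge0$ on $\R$, supported in an interval of length $\sum_ja_j$, with $\int u=1$ and $\int|u^{(k)}|\le2^k/(a_1\cdots a_k)$ for all $k$.

The second is Whitney's decomposition \cite[Chapter VI, \S1]{Stein70}. The set $\R^n\setminus E$ is a countable union of closed cubes $Q_i$ with sides parallel to the axes, whose diameters $\delta_i$ satisfy $\delta_i\le\operatorname{dist}(Q_i,E)\le4\delta_i$. The concentric cubes $Q_i^*$ enlarged by the factor $9/8$ form a locally finite family in $\R^n\setminus E$, and no point lies in more than $J=J(n)$ of them.

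\begin{proposition}\label{prop:partition}
Let $B\ge1$. There are points $a_i\in E$, numbers $r_i>0$, and smooth functions $\vh_i$ with $\supp\vh_i\subseteq Q_i^*$ and $\sum_i\vh_i=1$ on $\R^n\setminus E$ such that, for $x\in Q_i^*$ and $\al\in\N^n$,
\[
|x-a_i|\le r_i\le12\,d(x),\qquad|\p^\al\vh_i(x)|\le C_0^{|\al|}\La_{|\al|}(12B\,d(x)).
\]
The constant $C_0$ depends only on $n$ and $B$.
\end{proposition}

\begin{proof}
Let $a_i$ be a point of $E$ nearest to $Q_i$, and let $r_i:=6\delta_i$. Each $x\in Q_i^*$ is within $\delta_i/16$ of $Q_i$. Hence $d(x)\le|x-a_i|\le r_i\le12\,d(x)$.

Apply the first fact to the sequence $1/\max\{\theta(12Br_i),\nu_j\}$, $j\ge1$. By \eqref{eq:theta}, its sum is at most $12Br_i=72B\sqrt n\,\ell_i$, where $\ell_i$ is the side length of $Q_i$. After a translation and a dilation by $\varepsilon:=(1152B\sqrt n)^{-1}$, we obtain $u_i\ge0$ with
\[
\supp u_i\subseteq\Big[-\frac{\ell_i}{32},\frac{\ell_i}{32}\Big],\qquad\int u_i=1,\qquad\int|u_i^{(k)}|\le(2/\varepsilon)^k\La_k(12Br_i).
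\]
Let $\psi_i$ be the convolution of $u_i\otimes\cdots\otimes u_i$ with the indicator function of $Q_i$ enlarged by the factor $17/16$. Then $0\le\psi_i\le1$, $\psi_i=1$ on $Q_i$, and $\supp\psi_i\subseteq Q_i^*$. By Lemma~\ref{lem:scale}(1) and (2), both $\psi_i$ and $1-\psi_i$ have their $\al$-th derivative at $x\in Q_i^*$ bounded by
\[
(2/\varepsilon)^{|\al|}\La_{|\al|}(12Br_i)\le(2/\varepsilon)^{|\al|}\La_{|\al|}(12B\,d(x)).
\]
Put $\vh_i:=\psi_i\prod_{j<i}(1-\psi_j)$. These functions add up to $1$ off $E$. Near a point $x\in Q_i^*$, all but at most $J$ factors are identically $1$. The Leibniz rule and Lemma~\ref{lem:scale}(2) give the assertion with $C_0=2J/\varepsilon$.
\end{proof}

\subsection{Gluing local extensions}

\begin{proposition}\label{prop:glue}
Let $B\ge1$, and let $F$ be a jet on $E$ such that, for all $\al$ and all $b\in E$,
\begin{equation}\label{eq:first}
F^\al(y)=F^\al(b)+\sum_{j=1}^nF^{\al+e_j}(b)(y_j-b_j)+o(|y-b|)\qquad\text{as }E\ni y\to b.
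\end{equation}
Let $g_{a,r}\in C^\infty(\R^n)$, for $a\in E$ and $r>0$, satisfy the following for all $\al$, where $k=|\al|$:
\begin{enumerate}
\item[(G1)] $|\p^\al g_{a,r}(x)|\le B^{k+1}N_k$ if $|x-a|\le r$.
\item[(G2)] $|\p^\al(g_{a,r}-g_{b,s})(x)|\le B^{k+1}\Om_k(Br)$ if $s\le r$, $|x-a|\le r$, and $|x-b|\le s$.
\item[(G3)] $\p^\al g_{a,r}(a)\to F^\al(a)$ as $r\to0$.
\end{enumerate}
Then the function $f$ which equals $F^0$ on $E$ and $\sum_i\vh_i\,g_{a_i,r_i}$ off $E$ is smooth on $\R^n$. It satisfies $j^\infty_Ef=F$ and $\|f\|^N_C\le C$, where $C$ depends only on $n$ and $B$.
\end{proposition}

\begin{proof}
Define $f^\al:=\p^\al f$ off $E$ and $f^\al:=F^\al$ on $E$. Let $x\notin E$, let $\hat x$ be a nearest point of $E$, and put $g:=g_{\hat x,12d(x)}$. Near $x$ we have $f-g=\sum_i\vh_i\,(g_{a_i,r_i}-g)$, and only the at most $J$ indices with $x\in Q_i^*$ contribute. For these, (G2) applies with $r=12\,d(x)$ and $s=r_i$. By Proposition~\ref{prop:partition}, the Leibniz rule, and Lemma~\ref{lem:scale}(2),
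\begin{equation}\label{eq:key}
|f^\al(x)-\p^\al g(x)|\le A_k\,\Om_k(12B\,d(x)),\qquad A_k:=JB(B+C_0)^k .
\end{equation}
With (G1) and $\Om_k\le N_k$ this gives $|f^\al(x)|\le2A_kN_k$. On $E$ the same bound follows from (G1) and (G3).

Next we show that $f^\al$ is continuous at $b\in E$. Fix $r>0$. For $|x-b|\le r/12$ we have
\[
|f^\al(x)-\p^\al g_{b,r}(x)|\le2A_k\,\Om_k(Br).
\]
Indeed, if $x\notin E$, combine \eqref{eq:key} with (G2) for the pair $g_{b,r}$, $g$. If $x\in E$, use (G2) for the pair $g_{b,r}$, $g_{x,s}$ and let $s\to0$. Since $g_{b,r}$ is smooth, it follows that $\limsup_{x\to b}|f^\al(x)-f^\al(b)|\le4A_k\Om_k(Br)$. The right-hand side tends to $0$ as $r\to0$.

Finally, let $b\in E$ and $x\to b$. Let $y$ be the point of $E$ on the segment $[b,x]$ which is closest to $x$. The mean value theorem on $[y,x]$ and the continuity of the $f^{\al+e_j}$ yield
\[
f^\al(x)-f^\al(y)=\sum_jF^{\al+e_j}(b)(x_j-y_j)+o(|x-b|).
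\]
Adding \eqref{eq:first}, we see that $f^\al$ is differentiable at $b$ with $\p_jf^\al(b)=f^{\al+e_j}(b)$. So $f$ is smooth and $\p^\al f=f^\al$ everywhere.
\end{proof}

\section{The extension theorems}\label{sec:extension}

\subsection{Sufficiency}
We begin with a statement on Banach spaces whose constants depend neither on the weight nor on the set.

\begin{theorem}\label{thm:operator}
There is a constant $c=c(n)$ with the following property. For every non-quasianalytic weight sequence $N$, every non-empty closed set $E\subseteq\R^n$, and every $\rh>0$ there is a linear operator
\[
T:\cB^{N^\flat}_\rh(E)\to\cB^N_{c\rh}(\R^n)
\]
of norm at most $c$ such that $j^\infty_ETF=F$ for all $F$.
\end{theorem}

\begin{proof}
Replacing $N_k$ by $\rh^kN_k$, we may assume $\rh=1$. Let $[F]_q\le N^\flat_q$ for all $q$. Then \eqref{eq:first} holds, by \eqref{eq:jet} with $q=|\al|+2$. Write $P^q_a=P^q_aF$, $\lambda:=6\sqrt n$, and
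\[
g_{a,r}:=P_a^{\,q(\lambda r)} .
\]
These polynomials depend linearly on $F$. So it suffices to verify (G1)--(G3) with $B=24\sqrt n$. Condition (G3) holds because $q(\lambda r)\to\infty$ as $r\to0$.

Let $k=|\al|\le q$. Expanding the polynomial $\p^\al(P^q_b-P^q_a)$ at $b$ and using \eqref{eq:jet} and the multinomial theorem, we find
\begin{align}
|\p^\al(P^q_b-P^q_a)(x)|&\le N^\flat_q\,\frac{(\sqrt n\,|x-b|+|b-a|)^{q-k}}{(q-k)!},\label{eq:P1}\\
|\p^\al(P^{q+1}_b-P^q_b)(x)|&\le N^\flat_q\,\frac{(\sqrt n\,|x-b|)^{q-k}}{(q-k)!}.\label{eq:P2}
\end{align}
For $k>q$ both left-hand sides vanish.

Now let $s\le r$, $|x-a|\le r$, and $|x-b|\le s$. Put $q':=q(\lambda r)$ and $q'':=q(\lambda s)\ge q'$. Then
\[
g_{b,s}-g_{a,r}=(P^{q'}_b-P^{q'}_a)+\sum_{q'\le q<q''}(P^{q+1}_b-P^q_b).
\]
We have $\sqrt n\,|x-b|+|b-a|\le\lambda r/2$. By \eqref{eq:P1} and Lemma~\ref{lem:scale}(3), the $\al$-th derivative of the first term at $x$ is at most $e^2\Om_k(\lambda r)$ in modulus.

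For each $q$ in the sum choose $u\in[\lambda s,\lambda r]$ with $q(u)=q$. Then $\sqrt n\,|x-b|\le u/2$. By \eqref{eq:P2} and Lemma~\ref{lem:scale}(3), the corresponding term contributes at most
\[
e^22^{k-q}\,\Om_k(u)\le e^22^{k-q}\,\Om_k(\lambda r)
\]
if $q\ge k$, and nothing if $q<k$. Altogether,
\[
|\p^\al(g_{b,s}-g_{a,r})(x)|\le3e^2\,\Om_k(\lambda r),
\]
which implies (G2). For large $r$ we have $q(\lambda r)=0$ and thus $g_{a,r}=0$. So the last estimate also gives $|\p^\al g_{b,s}(x)|\le3e^2N_k$ for $|x-b|\le s$, which implies (G1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3)\Rightarrow(1)$]
Let $F\in\cB^{\{\fM\}}(E)$. Then $F\in\cB^M_\rh(E)$ for some $M\in\fM$ and $\rh>0$. Choose $N\in\fN$ with $M\prec N$. By Lemma~\ref{lem:flat}(2), $F\in\cB^{N^\flat}_{\rh'}(E)$ for some $\rh'$, and Theorem~\ref{thm:operator} applies.

Let $F\in\cB^{(\fM)}(E)$. The sequence $b_p:=[F]_p$ satisfies $b\lhd M$ for all $M\in\fM$. By (3) and Lemma~\ref{lem:flat}(2), every $N\in\fN$ is non-quasianalytic and $b\lhd N^\flat$. Let $V$ be given by Lemma~\ref{lem:reduction}(2). Then $F\in\cB^{V^\flat}_1(E)$, and Theorem~\ref{thm:operator} provides an extension in $\cB^V_c(\R^n)\subseteq\cB^{(\fN)}(\R^n)$.
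\end{proof}

\subsection{Necessity}
We test the extension property on real exponentials. The Poisson integral is a traditional tool in the Borel problem, cf.\ \cite{Carleson61,BMT92,Langenbruch94}.

\begin{lemma}\label{lem:Laplace}
Let $N$ be a weight sequence and $z>0$. Let $g\in C^\infty(\R)$ satisfy $g^{(k)}(0)=z^k$ and $|g^{(k)}|\le AN_k$ on $\R$ for all $k$. Then $\ka_N(z/\pi)\le\log(4A)$.
\end{lemma}

\begin{proof}
The function
\[
H(\zeta):=1-(\zeta-z)\int_0^\infty g(t)e^{-\zeta t}\,dt
\]
is holomorphic for $\Re\zeta>0$, and $H(z)=1$. Integrate by parts $p$ times and use $(\zeta-z)\sum_{k<p}z^k\zeta^{-k-1}=1-(z/\zeta)^p$. This gives
\[
H(\zeta)=\zeta^{-p}\Big(z^p-(\zeta-z)\int_0^\infty g^{(p)}(t)e^{-\zeta t}\,dt\Big).
\]
Since $z^p=g^{(p)}(0)\le AN_p$, taking the infimum over $p$ yields
\[
|H(\zeta)|\le A\,e^{-\om_N(|\zeta|)}\Big(1+\frac{|\zeta-z|}{\Re\zeta}\Big).
\]
In particular, $H$ is bounded on the half-plane $\Re\zeta\ge z/2$. Parametrize its boundary by $\zeta=\frac z2(1+i\tan\phi)$, $|\phi|<\pi/2$. There $|\zeta|=|\zeta-z|=z/(2\cos\phi)$, and the harmonic measure at $z$ is $d\phi/\pi$. As $\log|H|$ is subharmonic and bounded above,
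\[
0\le\log A+\frac2\pi\int_0^{\pi/2}\log\frac2{\cos\phi}\,d\phi-\frac2\pi\int_0^{\pi/2}\om_N\Big(\frac z{2\cos\phi}\Big)\,d\phi .
\]
The middle term equals $\log4$. In the last integral substitute $\phi=\frac\pi2-\frac\pi{2u}$, $u\ge1$. Then $\cos\phi\le\pi/(2u)$, and so
\[
\frac2\pi\int_0^{\pi/2}\om_N\Big(\frac z{2\cos\phi}\Big)\,d\phi\ge\int_1^\infty\frac{\om_N(zu/\pi)}{u^2}\,du=\ka_N(z/\pi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(2)\Rightarrow(3)$]
Write $\fN=\{N^x\}_{x>0}$. In the Roumieu case fix $M\in\fM$, let $X:=\cB^M_1(E)$, and for $m=1,2,\dots$ let $X_m$ be the set of $F\in X$ having an extension $f$ with $\|f\|^{N^m}_m\le m$. In the Beurling case fix $N\in\fN$, let $X:=\cB^{(\fM)}(E)$, and define $X_m$ by the condition $\|f\|^N_1\le m$.

By (2), the sets $X_m$ cover the Fr\'echet space $X$. They are absolutely convex, and they are closed by the Arzel\`a--Ascoli theorem. By Baire's theorem, one of them is a neighborhood of $0$. So we find $N\in\fN$ in the first case, $M\in\fM$ in the second, and constants $A,\rh,\rh'>0$ such that every $F\in X$ has an extension $f$ with
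\begin{equation}\label{eq:Baire}
\|f\|^N_\rh\le A\,\|F\|^M_{\rh'} .
\end{equation}
Let $a$ be a point of $E$ with maximal first coordinate. For $z>0$ let $F_z$ be the jet of $e^{z(x_1-a_1)}$ on $E$. Taylor's formula on the half-space $\{x_1\le a_1\}$ gives $[F_z]_q\le z^q$. Hence $F_z\in X$ and $\|F_z\|^M_{\rh'}\le e^{\om_M(z/\rh')}$. Let $f$ extend $F_z$ as in \eqref{eq:Baire}. Lemma~\ref{lem:Laplace}, applied to $g(t)=f(a+te_1)$ and the sequence $(\rh^kN_k)_k$, yields
\[
\ka_N\Big(\frac z{\pi\rh}\Big)\le\om_M\Big(\frac z{\rh'}\Big)+\log(4A)\qquad\text{for all }z>0.
\]
Thus $M\prec N$.
\end{proof}

Since $(1)\Rightarrow(2)$ is trivial, Theorem~\ref{thm:main} is proved.

\subsection{Denjoy--Carleman and Braun--Meise--Taylor classes}
For single sequences $M$ and $N$, condition (3) of Theorem~\ref{thm:main} is $M\prec N$ in both cases. By Lemma~\ref{lem:flat}(2), the largest admissible $M$ is $N^\flat$, up to equivalence. Each of $N\prec N$ and \eqref{eq:gamma} forces $N$ to be non-quasianalytic, so Corollary~\ref{cor:Bruna} follows from Lemma~\ref{lem:SV}(2).

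\begin{proof}[Proof of Theorem~\ref{thm:functions}]
Let $\{W^y\}$ and $\{S^x\}$ be the matrices associated with $\om$ and $\si$, and let $\ka_\om(t)$ denote the integral in \eqref{eq:S}. By \eqref{eq:W}, it suffices to show that \eqref{eq:S} is equivalent to each of the two conditions in Theorem~\ref{thm:main}(3).

If \eqref{eq:S} holds and $y\ge2Cx$, then \eqref{eq:W} gives
\[
\ka_{W^y}\le\frac{\ka_\om}y\le\frac Cy(\si+1)\le\om_{S^x}+C_{x,y}.
\]
So $S^x\prec W^y$ whenever $y\ge2Cx$, and both conditions hold. Conversely, let $S^x\prec W^y$ for one pair $x,y$. Then, again by \eqref{eq:W},
\[
\ka_\om(t)\le2y\,\ka_{W^y}(t)+C_y\le\frac{2y}x\,\si(Ct)+C'.
\]
This implies \eqref{eq:S}, because $\si(2t)=O(\si(t))$.
\end{proof}

\begin{example}\label{ex}
Some non-quasianalytic weight functions have only quasianalytic concave majorants; cf.\ Franken \cite{Franken94}. For an explicit one, let $h(t)=t^2$ for $t\le1$ and $h(t)=1+2\log t$ for $t\ge1$. Put $t_j=e^{j^2}$ and
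\[
\om(t):=\sum_{j\ge1}j^{-2}\,t_j\,h(t/t_j).
\]
Since $h(e^s)$ is convex, $h(2t)\le4h(t)$, $\int_0^\infty h(t)t^{-2}\,dt=4$, and $\sum_jj^{-2}t_j=\infty$, this is a non-quasianalytic weight function. Let $\tilde\om$ be a concave weight function with $\om=O(\tilde\om)$ at infinity. As $\om(t_j)/t_j\ge j^{-2}$, we have $\tilde\om(t)/t\ge\delta j^{-2}$ on $[t_{j-1},t_j]$ for some $\delta>0$ and all large $j$. Since $\sum_j(2j-1)j^{-2}=\infty$, $\tilde\om$ is quasianalytic. So the theorems of \cite{RS1,RS2,Rainer21} apply neither to $\om$ nor to any larger weight, while Theorem~\ref{thm:functions} applies with $\si=\ka_\om$.
\end{example}

\begin{remark}
For non-quasianalytic $\om$, a partition of unity carries the implication $(3)\Rightarrow(1)$ of Theorem~\ref{thm:functions} over to closed sets and to classes defined by local estimates, as in \cite{Rainer21}. For quasianalytic weights, our proof of necessity uses that the estimates are global. The operator in Theorem~\ref{thm:operator} depends on $N$ and $\rh$; we do not claim that there is a continuous linear extension operator on the whole space $\cB^{[\fM]}(E)$.
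\end{remark}

\subsection{The image of the jet mapping}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Only the sufficiency needs a proof. Assume first that $\|f_{a,b}\|^N_1\le1$ for all $a,b\in E$ and some weight sequence $N$. We claim that $F$ has an extension $f$ with $\|f\|^N_C\le C$, where $C=C(n)$.

If $N$ is quasianalytic, fix $a\in E$. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Hormander}, applied on lines through $a$, we have $f_{a,b}=f_{a,a}$ for all $b$. So $f_{a,a}$ extends $F$.

Otherwise put $g_{a,r}:=f_{a,a}$ for all $r>0$. Conditions (G1) and (G3) are clear, and \eqref{eq:first} follows from Taylor's formula for $f_{b,y}$. In the identity
\[
f_{a,a}-f_{b,b}=(f_{a,a}-f_{a,b})+(f_{a,b}-f_{b,b}),
\]
the first bracket is flat at $a$ and the second is flat at $b$. If $|x-a|\le r$ and $|x-b|\le r$, then Lemma~\ref{lem:Bang} gives
\[
|\p^\al(f_{a,a}-f_{b,b})(x)|\le4\cdot2^{|\al|}\,\Om_{|\al|}(8\sqrt n\,r).
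\]
So (G2) holds with $B=8\sqrt n$, and the claim follows from Proposition~\ref{prop:glue}.

In the Roumieu case we apply the claim to a constant multiple of $F$ and to $(\rh^kN_k)_k$, for suitable $N\in\fN$ and $\rh>0$. In the Beurling case let $b_p$ be the supremum of the derivatives of order $p$ of all members of the family. Then $(b_p)\lhd N$ for all $N\in\fN$. We apply the claim to a constant multiple of $F$ and to the sequence $V$ from Lemma~\ref{lem:reduction}(1), and use $\cB^V_C(\R^n)\subseteq\cB^{(\fN)}(\R^n)$.
\end{proof}

\begin{corollary}\label{cor:trace}
Let $\om$ be a non-quasianalytic weight function and $F$ a jet on a compact set $E\subseteq\R^n$. Then $F\in j^\infty_E\cB^{\{\om\}}(\R^n)$ if and only if there are $C,\varepsilon>0$ such that
\[
\Big|\sum_\al\big(u_\al F^\al(a)+v_\al F^\al(b)\big)\Big|\le C\sup_{\xi\in\R^n}\Big|\sum_\al(i\xi)^\al\big(u_\al e^{i\langle a,\xi\rangle}+v_\al e^{i\langle b,\xi\rangle}\big)\Big|\,e^{-\varepsilon\om(|\xi|)}
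\]
for all $a,b\in E$ and all finitely supported complex families $(u_\al)$, $(v_\al)$.
\end{corollary}

\begin{proof}
Let $f\in\cB^{\{\om\}}(\R^n)$ extend $F$. Since $\om$ is non-quasianalytic, we may assume that $f$ has compact support \cite{BMT90}. Integration by parts gives $|\hat f(\xi)|\le C\exp(-\om_{W^x}(|\xi|/\sqrt n))$ for some $x>0$. By \eqref{eq:W} and $\om(2t)=O(\om(t))$, we get $|\hat f(\xi)|\le C'e^{-2\varepsilon\om(|\xi|)}$ for some $\varepsilon>0$. Since $e^{-\varepsilon\om(|\xi|)}$ is integrable, the inequality follows by Fourier inversion.

Conversely, fix $a,b\in E$. The functions of $\xi$ on the right-hand side, including the factor $e^{-\varepsilon\om(|\xi|)}$, form a subspace of the continuous functions vanishing at infinity. The sum on the left defines a linear functional of norm at most $C$ on it. By the Hahn--Banach and Riesz theorems, this functional is given by a complex measure $m$ of total variation at most $C$. The function
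\[
f_{a,b}(x):=\Re\int e^{i\langle x,\xi\rangle}e^{-\varepsilon\om(|\xi|)}\,dm(\xi)
\]
has the jet $F$ at $a$ and at $b$, and $|\p^\al f_{a,b}|\le C\,W^{1/\varepsilon}_{|\al|}$. Now apply Theorem~\ref{thm:two} and \eqref{eq:W}.
\end{proof}

\end{document}
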